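\documentclass[11pt, draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{myprop}{Proposition}
\newtheorem{mycoro}{Corollary}
\newtheorem{mylemma}{Lemma}
\newtheorem{myremark}{Remark}

\begin{document}
\title{Topological Rate-Splitting in MISO Networks: A Single-Step Decoding Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hao and Clerckx introduced Topological Rate-Splitting (TRS) for the $K$-cell multiple-input-single-output (MISO) interference channel in which every cross link is known to its transmitter with its own accuracy. Their main result is the Degrees-of-Freedom (DoF) region achieved by TRS. Its proof peels off the layers one at a time, using the capacity region of a multiple-access channel and entropy estimates, and treats the private layer separately. In this paper, we let each user decode all its layers at once. The proof then consists of one volume bound and one telescoping sum, and it quotes no coding theorem. The inclusion of the single-layer rate-splitting (RS) region and the packing formulas for the sum DoF follow in a few lines. Lastly, we give a short direct derivation of the explicit RS region.
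\end{abstract}

\section{Introduction}
When the channel state information at the transmitter (CSIT) is imperfect, Zero-Forcing (ZF) leaves interference that can grow with the transmit power. Rate-splitting (RS), which descends from the Han--Kobayashi scheme \cite{HK}, sends weak zero-forced private messages underneath strong common messages \cite{Yang}. For the $K$-cell MISO interference channel (IC), Hao and Clerckx \cite{HC} refined RS into TRS, where there are several common layers and the CSIT qualities determine who decodes each message. Their main theorem is the DoF region of TRS \cite[Proposition 2]{HC}, which they show to contain the region of RS \cite[Proposition 1]{HC}.

The proof in \cite[Appendix C]{HC} follows successive interference cancellation (SIC). In each round it invokes the capacity region of a multiple-access channel (MAC) and evaluates differential entropies. The upper common layers, the lowest common layer and the private layer each have their own evaluation. For the broadcast channel, the RS region was later established in \cite{PC} and reproved in \cite{JC1}. We know of no second proof for TRS.

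The tools used below have a history. Bounding a decoding error by the volume of a ball goes back to Shannon \cite{Shannon}. Lapidoth \cite{Lapidoth} showed that Gaussian codes with distance decoding are sensitive only to the power of the noise. The cumulative form of the MAC constraints at high signal-to-noise ratio is also known, see e.g. \cite[Theorem 1]{JC2}. Closest to our approach, Davoodi and Jafar \cite[Lemma 2]{DJ} use a MAC lemma with unequal power levels to decode common and private messages together in a symmetric multi-antenna IC. Our contribution is to observe that this viewpoint removes the layer-by-layer analysis of TRS, and that the remaining estimate has a very short direct proof. None of these results is assumed. The contents are as follows.

\subsubsection{DoF region of TRS}
We prove the main theorem of \cite{HC} for every number of cells, CSIT quality topology, active set and power allocation. A decoding error is classified by its strongest wrong message, so only running totals of DoF matter. The inequalities of TRS telescope to exactly these totals. The proof needs no MAC theorem, entropies or decoding rounds, and the private message is decoded like any other. Of the residual interference, only an upper bound on the second moment is used.

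\subsubsection{Comparison with RS and sum DoF}
We deduce that TRS covers RS, and recover the sum DoF in \cite[Propositions 3 and 4]{HC}. The application to a ring of cells in \cite[Section V]{HC} is not revisited.

\subsubsection{Explicit DoF region of RS}
For completeness we also prove \cite[Proposition 1]{HC}. The original proof follows \cite{Geng} through a polyhedral relaxation, the potential theorem \cite[Theorem 8.2]{Schrijver}, a converse by contradiction and a comparison of active sets. We write down the power allocation directly. This part is a shortening and not a new method: optimal walks are the classical source of potentials, they were used for power control in \cite{GJ}, and the restriction to a subnetwork appears in \cite{Geng,JC2}.

Section \ref{sec:SM} fixes the model and Section \ref{sec:pre} states the decoding lemma. Section \ref{sec:TRS} treats TRS, Section \ref{sec:RS} treats RS, and Section \ref{sec:con} concludes. The proofs of the lemma and the propositions are in the Appendix.

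Notations: We write $\mathcal{K}=\{1,\dots,K\}$ and $(x)^+=\max\{x,0\}$. The conjugate transpose is $(\cdot)^H$, and $\mathcal{CN}$ is the circularly symmetric complex Gaussian law. A maximum over an empty set is $0$, and $\log$ has base $2$.

\section{System Model}\label{sec:SM}
\subsection{$K$-cell Interference Channel}
Transmitter $j$ has $K$ antennas and sends $\mathbf{s}_j$ with average power at most $P$. User $k$ has one antenna and observes
\begin{equation}
y_k=\sum_{j\in\mathcal{K}}\mathbf{h}_{kj}^H\mathbf{s}_j+n_k,\qquad \mathbf{h}_{kj}\sim\mathcal{CN}(\mathbf{0},\mathbf{I}_K),\quad n_k\sim\mathcal{CN}(0,1).
\end{equation}
Transmitter $j$ knows estimates $\hat{\mathbf{h}}_{kj}$ of its outgoing links, and each user knows its effective (precoded) channels. We work in the usual ergodic setting, left implicit in \cite{HC}: the pairs $(\mathbf{h}_{kj},\hat{\mathbf{h}}_{kj})$ are independent across links and i.i.d. over time.

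\subsection{CSIT Quality Topology}
Each cross link has a quality $a_{kj}\in[0,1]$. Let $\mathbf{p}$ be a unit precoder formed from the estimates at transmitter $j$. We use two facts:
\begin{align}
\mathbb{E}|\mathbf{h}_{kj}^H\mathbf{p}|^2&\le P^{-a_{kj}+o(1)} &&\text{if }\mathbf{p}\perp\hat{\mathbf{h}}_{kj},\label{eq:leak}\\
\mathbf{h}_{kj}^H\mathbf{p}&\sim\mathcal{CN}(0,1) &&\text{if }\mathbf{p}\text{ is formed without }\hat{\mathbf{h}}_{kj}.\label{eq:gain}
\end{align}
The first is the upper-bound half of the definition of $a_{kj}$. The second holds because $\mathbf{p}$ is then independent of $\mathbf{h}_{kj}$.

\subsection{Rate Splitting}
The message of user $k$ consists of independent parts $w_k^1,\dots,w_k^N$, each with a prescribed group of decoders that contains $k$. A tuple $(d_k^i)$ is achievable if there are rates $R_k^i=d_k^i\log P+o(\log P)$ at which every part is decoded by its whole group, with error probability tending to zero in the block length. User $k$ then has DoF $d_k=\sum_i d_k^i$.

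\section{Preliminaries}\label{sec:pre}
Consider a single receiver that observes
\begin{equation}
y(\tau)=\sum_{m=1}^M g_m(\tau)x_m(\tau)+z(\tau),\qquad \tau=1,\dots,n.
\end{equation}
The word $x_m$ is taken from a random codebook of $\lfloor 2^{nR_m}\rfloor$ words with i.i.d. $\mathcal{CN}(0,Q_m)$ entries. Each gain $g_m$ is i.i.d. $\mathcal{CN}(0,1)$ over time and known to the receiver. The noise $z$ is i.i.d. over time with $\mathbb{E}|z|^2=\sigma^2\in(0,\infty)$, and need not be Gaussian. The codebooks are independent of one another and of $(g_1,\dots,g_M,z)$. The gains and the noise may depend on each other.

\begin{mylemma}\label{lem}
All $M$ messages can be decoded, with error probability averaged over the codebooks tending to zero as $n\to\infty$, provided that
\begin{equation}
R_1+\dots+R_m\le\log\frac{Q_m}{16\sigma^2},\qquad m=1,\dots,M.\label{eq:lem}
\end{equation}
\end{mylemma}
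\begin{proof}
See Appendix A.
\end{proof}

In DoF terms, the running total up to any message must fit between the noise floor and the power level of that message.

\section{Topological Rate-Splitting}\label{sec:TRS}
\subsection{Toy Example}
Take the cyclic $3$-cell example of \cite{HC}, where $a_{k,k+1}=a$, $a_{k,k-1}=b$ and $0<a<b<1$. Each transmitter sends $a$ DoF at power level $a$, zero-forced at both other users, and $\frac{b-a}{2}$ DoF at level $b$, zero-forced on its link of quality $b$. Transmitter $1$ also sends $1-b$ DoF at level $1$.

Everything that is zero-forced arrives at the noise level or below. User $k$ is left with $w_k^1,w_k^2,w_{k+1}^2,w_1^3$, whose levels are $a,b,b,1$. The running totals of their DoF are $a,\frac{a+b}{2},b,1$. No total exceeds the corresponding level, so Lemma \ref{lem} gives the sum DoF $1+\frac{b+3a}{2}$. The general proof is the same check.

\subsection{The Transmission Block and its DoF Region}
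We recall the scheme of \cite{HC}. Fix a nonempty set $\mathcal{S}\subseteq\mathcal{K}$ of active users and private power exponents $r_k\in[0,1]$, $k\in\mathcal{S}$.\footnote{As in \cite[Appendix B]{HC}, negative exponents are identified with $0$, since such signals lie below the noise. Inserted literally into the formulas, they could give a single-antenna user more than one DoF.} Put $b_1=\max_k r_k$. Let $b_2<\dots<b_{N-1}$ be the distinct qualities $a_{kj}$, $k,j\in\mathcal{S}$, that exceed $b_1$, and put $b_N=1$. In the notation of \cite{HC}, $N=L+2$ and $b_i=a_{\pi(i-1)}$.

The \emph{level} of $w_k^i$ is $t_k^1=r_k$ for $i=1$ and $t_k^i=b_i$ for $i\ge2$. Its power is $P^{r_k}$ for $i=1$ and $P^{t_k^i}-P^{t_k^{i-1}}$ for $i\ge2$, so the powers of each transmitter add up to $P$. User $k$ decodes $w_j^i$ when $j\in\mathcal{T}_k^i$, where
\begin{equation}
\mathcal{T}_k^1=\{k\},\qquad \mathcal{T}_k^i=\{k\}\cup\{j\in\mathcal{S}\setminus\{k\}:a_{kj}<b_i\},\quad i\ge2.
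\end{equation}
The unit precoder of $w_j^i$ is orthogonal to $\hat{\mathbf{h}}_{kj}$ for every active user $k$ that does not decode $w_j^i$, and is formed from these estimates alone. It exists because there are at most $K-1$ of them. Finally, define the noise floor of user $k$ by
\begin{equation}
\nu_k=\max_{j\in\mathcal{S}\setminus\{k\}}(r_j-a_{kj})^+.
\end{equation}

\begin{myprop}[{\cite[Proposition 2]{HC}}]\label{prop:TRS}
TRS achieves every nonnegative tuple $(d_k^i)$ that vanishes for $k\notin\mathcal{S}$ and satisfies, for all $k\in\mathcal{S}$,
\begin{align}
d_k^1&\le(r_k-\nu_k)^+,\label{eq:T1}\\
\sum_{j\in\mathcal{T}_k^2}d_j^2&\le b_2-\max\{r_k,\nu_k\},\label{eq:T2}\\
\sum_{j\in\mathcal{T}_k^i}d_j^i&\le b_i-b_{i-1},\qquad 3\le i\le N.\label{eq:T3}
\end{align}
Hence it achieves $\mathcal{D}_{TRS}=\bigcup_{\mathcal{S},\mathbf{r}}\mathcal{D}_{TRS}(\mathcal{S},\mathbf{r})$, where $\mathcal{D}_{TRS}(\mathcal{S},\mathbf{r})$ is the set of the resulting tuples $(d_1,\dots,d_K)$.
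\end{myprop}
\begin{proof}
See Appendix B.
\end{proof}

\begin{myremark}
Lemma \ref{lem} also covers the SIC receiver of \cite{HC}. Apply it to layer $i$ alone, after the decoded messages of higher layers are subtracted, with all the rest counted as noise. The noise exponent is at most $\nu_k$ for $i=1$, $\max\{r_k,\nu_k\}$ for $i=2$, and $b_{i-1}$ for $i\ge3$. With rates chosen as in Appendix B, condition \eqref{eq:lem} then follows from \eqref{eq:T1}, \eqref{eq:T2} and \eqref{eq:T3}, respectively.
\end{myremark}

\subsection{Sum DoF}
Let $\mathcal{H}^i$ be the hypergraph on $\mathcal{S}$ with hyperedges $\mathcal{T}_k^i$, $k\in\mathcal{S}$. Its fractional packing number $p_f(\mathcal{H}^i)$ is the maximum of $\sum_j u_j$ over $\mathbf{u}\ge\mathbf{0}$ with $\sum_{j\in\mathcal{T}_k^i}u_j\le1$ for all $k$.\footnote{In \cite{HC}, $p_f$ is written as $\lim_q p_q/q$, where $p_q$ is the optimum over integer vectors with right-hand side $q$. The definitions agree: scaling and rounding down give $qp_f-K\le p_q\le qp_f$.} Restricting to $u_j\in\{0,1\}$, which is the orthogonal groupcasting of \cite{HC}, gives the packing number $p(\mathcal{H}^i)$.

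\begin{mycoro}[{\cite[Propositions 3 and 4]{HC}}]
TRS achieves the sum DoF
\begin{equation}
\max_{\mathcal{S},\mathbf{r}}\Big\{\sum_{k\in\mathcal{S}}(r_k-\nu_k)^++\sum_{i=2}^N(b_i-b_{i-1})\,p_f(\mathcal{H}^i)\Big\}.
\end{equation}
With orthogonal groupcasting, the same holds with $p$ in place of $p_f$.
\end{mycoro}
\begin{proof}
As in \cite{HC}, tighten \eqref{eq:T2} by replacing $\max\{r_k,\nu_k\}$ with its upper bound $b_1$. Each layer $i\ge2$ then ranges, independently of the others, over the vectors $(b_i-b_{i-1})\mathbf{u}$ with $\mathbf{u}$ a fractional packing of $\mathcal{H}^i$. Maximizing layer by layer, over all such $\mathbf{u}$ or over the binary ones, gives the two formulas.
\end{proof}

\section{Rate-Splitting with One Common Layer}\label{sec:RS}
In RS, each active transmitter sends a private message at level $r_k$ and one common message, decoded by all active users, at level $1$. Its region $\mathcal{D}_{RS}(\mathcal{S},\mathbf{r})$ consists of the sums $\mathbf{d}^p+\mathbf{d}^c$ of nonnegative vectors supported on $\mathcal{S}$ with
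\begin{equation}
d_k^p\le(r_k-\nu_k)^+\quad(k\in\mathcal{S}),\qquad c\triangleq\sum_k d_k^c\le1-b_1.\label{eq:RS}
\end{equation}
Appendix B, read with $N=2$, $b_2=1$ and $\mathcal{T}_k^2=\mathcal{S}$, shows that RS achieves these tuples. Let $\mathcal{D}_{RS}$ be the union over $\mathcal{S}$ and $\mathbf{r}$. ZF with power control is the case $c=0$.

\begin{mycoro}[{\cite[Section IV-B]{HC}}]
$\mathcal{D}_{RS}(\mathcal{S},\mathbf{r})\subseteq\mathcal{D}_{TRS}(\mathcal{S},\mathbf{r})$.
\end{mycoro}
\begin{proof}
Take $d_k^1=d_k^p$ and $d_k^i=\frac{b_i-b_{i-1}}{1-b_1}d_k^c$ for $i\ge2$. If $b_1=1$, then $c=0$ and we take $d_k^i=0$ for $i\ge2$. The whole of layer $i\ge2$ carries at most $b_i-b_{i-1}$ DoF, which implies \eqref{eq:T2} and \eqref{eq:T3}.
\end{proof}

\begin{myprop}[{\cite[Proposition 1]{HC}}]\label{prop:RS}
$\mathcal{D}_{RS}=\bigcup_{\emptyset\ne\mathcal{U}\subseteq\mathcal{K}}\mathcal{D}_{RS}(\mathcal{U})$. Here $\mathcal{D}_{RS}(\mathcal{U})$ consists of the sums $\mathbf{d}^p+\mathbf{d}^c$ of nonnegative vectors such that $\mathbf{d}^p$ vanishes outside $\mathcal{U}$ and, for all distinct $i_1,\dots,i_m\in\mathcal{U}$,
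\begin{align}
\sum_{l=1}^m d_{i_l}^p&\le\sum_{l=1}^m a_{i_{l-1}i_l}&&(m\ge2,\ i_0=i_m),\label{eq:cyc}\\
c+\sum_{l=1}^m d_{i_l}^p&\le1+\sum_{l=2}^m a_{i_{l-1}i_l}&&(m\ge1).\label{eq:path}
\end{align}
\end{myprop}
\begin{proof}
See Appendix C.
\end{proof}

\begin{myremark}
The bounds $d_k^p\le1$ and $d_k^c\le1$ listed in \cite{HC} follow from \eqref{eq:path} with $m=1$. We read the statement in \cite{HC} as its worked example does: $\mathcal{U}$ is nonempty, $c$ counts all common messages, and \eqref{eq:path} is imposed for every starting point of a cyclic sequence.
\end{myremark}

\section{Conclusion}\label{sec:con}
The layers of TRS determine which messages reach which users, but the receiver need not be analyzed layer by layer. At each user, the TRS inequalities add up to the statement that every running total of DoF fits between the noise floor and the current power level. A single volume bound shows that this suffices for decoding. As in \cite{HC}, the result is an inner bound, and no claim of optimality is made.

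\section*{Appendix}
\subsection{Proof of Lemma \ref{lem}}
The receiver looks for a unique tuple of codewords with $\|y-\sum_m g_mx_m\|^2\le2n\sigma^2$, where products are taken entrywise.

We have $\mathbb{E}\ln|g_m|^2=\int_0^\infty e^{-u}\ln u\,du>\int_0^1\ln u\,du=-1$. By the law of large numbers, with probability tending to one,
\begin{equation}
\|z\|^2\le2n\sigma^2\qquad\text{and}\qquad\prod_{\tau=1}^n|g_m(\tau)|^2\ge e^{-n}\quad\text{for all }m.
\end{equation}
Fix such gains and noise, which leaves the law of the codebooks unchanged. The transmitted tuple passes the test.

Consider a wrong tuple of messages whose last wrong entry is the $m$-th. There are at most $2^{n(R_1+\dots+R_m)}\le(Q_m/(16\sigma^2))^n$ such tuples. The $m$-th codeword $x_m'$ of this tuple was not sent, so it is independent of $y$ and of the other codewords of the tuple. Given those, the tuple passes only if $g_mx_m'$ falls in a fixed ball of squared radius $2n\sigma^2$ in $\mathbb{C}^n$. This ball has volume $(2\pi n\sigma^2)^n/n!\le(2\pi e\sigma^2)^n$. The Gaussian vector $g_mx_m'$ has density at most $\prod_\tau(\pi Q_m|g_m(\tau)|^2)^{-1}\le(e/(\pi Q_m))^n$. Hence some wrong tuple passes with probability at most
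\begin{equation}
\sum_{m=1}^M\Big(\frac{Q_m}{16\sigma^2}\cdot2\pi e\sigma^2\cdot\frac{e}{\pi Q_m}\Big)^n=M\Big(\frac{e^2}{8}\Big)^n\longrightarrow0.
\end{equation}

\subsection{Proof of Proposition \ref{prop:TRS}}
Messages with zero DoF are not sent. Every other message $w_j^i$ gets an independent Gaussian codebook whose variance $Q_j^i$ is half its allotted power. Then $Q_j^i=P^{t_j^i+o(1)}$, because for $i\ge2$ the constraint at user $j$ gives $t_j^i-t_j^{i-1}\ge d_j^i>0$.

Fix $k\in\mathcal{S}$. By \eqref{eq:gain}, the messages that user $k$ decodes have $\mathcal{CN}(0,1)$ gains. Let $z_k$ be the rest of $y_k$. By \eqref{eq:leak}, an undecoded private message contributes power at most $P^{r_j-a_{kj}+o(1)}$ to $z_k$. An undecoded common message has $a_{kj}\ge b_i$ and contributes at most $P^{o(1)}$. Thus $\sigma_k^2\triangleq\mathbb{E}|z_k|^2\le P^{\nu_k+o(1)}$. Over the random codebooks, $z_k$ is i.i.d. in time, and the gains and $z_k$ are jointly independent of the codebooks that user $k$ decodes.

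List the messages decoded by user $k$ by increasing layer. For each $w_j^i$ on the list,
\begin{equation}
\sum_{l=1}^i\ \sum_{j'\in\mathcal{T}_k^l}d_{j'}^l\le t_j^i-\nu_k.\label{eq:tel}
\end{equation}
For $i=1$ this is \eqref{eq:T1}, since $j=k$ and $d_k^1>0$. For $i\ge2$ it is the sum of \eqref{eq:T1}--\eqref{eq:T3} up to layer $i$, which telescopes because $(r_k-\nu_k)^+=\max\{r_k,\nu_k\}-\nu_k$.

Choose $0\le\delta=o(\log P)$ such that $\log\frac{Q_j^i}{16\sigma_k^2}\ge(t_j^i-\nu_k)\log P-\delta$ for all active users and all sent messages. Set $R_j^i=d_j^i\log P-\delta$, which is positive for large $P$. Then \eqref{eq:tel} implies \eqref{eq:lem} at every user, so by Lemma \ref{lem} all users decode with probability tending to one.

Finally, each transmitter has mean power at most $P/2$, so its block energy exceeds $nP$ with vanishing probability. Let it stop before this happens, and count that event as an error. Some choice of codebooks does at least as well as the average, which completes the proof.

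\subsection{Proof of Proposition \ref{prop:RS}}
A \emph{walk} is a sequence in $\mathcal{U}$ whose consecutive entries differ. Its weight is
\begin{equation}
F(i_1,\dots,i_m)=\sum_{l=1}^m d_{i_l}^p-\sum_{l=2}^m a_{i_{l-1}i_l}.
\end{equation}
Thus \eqref{eq:path} says that $F\le1-c$ on walks without repetitions.

Suppose that \eqref{eq:RS} holds. If $\mathbf{d}^p=\mathbf{0}$, any singleton $\mathcal{U}$ works. Otherwise let $\mathcal{U}=\{k:d_k^p>0\}$. For distinct $k,j\in\mathcal{U}$,
\begin{equation}
d_k^p\le r_k,\qquad d_k^p-a_{kj}\le r_k-r_j.\label{eq:diff}
\end{equation}
Summing the second inequality around a cycle gives \eqref{eq:cyc}. Summing it along a walk, and using the first at the last entry, gives $F\le r_{i_1}\le1-c$, which is \eqref{eq:path}.

Conversely, suppose that \eqref{eq:cyc} and \eqref{eq:path} hold. Take $\mathcal{S}=\mathcal{K}$, put $r_k=0$ for $k\notin\mathcal{U}$, and put
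\begin{equation}
r_k=\sup\{F(W):W\text{ is a walk starting at }k\},\qquad k\in\mathcal{U}.
\end{equation}
If a walk has a repetition, take a closest pair $i_s=i_{s'}$ with $s<s'$ and delete $i_s,\dots,i_{s'-1}$. By \eqref{eq:cyc}, the weight does not decrease. Repeating this and applying \eqref{eq:path} shows that $r_k\le1-c$. The one-entry walk gives the first inequality in \eqref{eq:diff}, and prefixing $k$ to the walks that start at $j$ gives the second. Users outside $\mathcal{U}$ contribute $0$ to $\nu_k$. Hence $\mathbf{r}\in[0,1-c]^K$ and $d_k^p\le r_k-\nu_k$ for all $k\in\mathcal{U}$, so \eqref{eq:RS} holds.

\end{document}
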